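\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=410pt,totalheight=620pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Cyl}{Cyl}
\newcommand{\Cat}{\mathbf{Cat}_\omega}
\newcommand{\M}{\mathbf M}
\newcommand{\T}{\mathcal T}
\newcommand{\Psh}{\mathcal P}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}
\title{Cones, cylinders and the shapes of weak higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which categories of star-shaped cells model weak
$\omega$-categories. Marked presheaves on such a category present weak
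$\omega$-categories exactly when lax cones can be built from its cells.
They present weak $\omega$-categories over its classifying space exactly
when lax cylinders can be so built. For cubes without degeneracies, this
space is $\Omega S^2$.
\end{abstract}
\maketitle

\section{Introduction}

Many definitions of weak higher category follow one recipe, which goes
back to Street~\cite{Street}. One chooses a family of oriented cell
shapes, takes presheaves on these shapes, and declares certain cells of
a presheaf to be \emph{thin}, meaning that they are to be regarded as
invertible. The shapes may be simplices, cubes, prisms or more general
polyhedra, and they may or may not come with degeneracies. Some choices
clearly fail: globes alone cannot express composition. It is therefore
natural to ask which choices give the correct notion.

This question has mostly been studied one family at a time. For
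simplices, Loubaton~\cite{Loubaton} proved that saturated complicial
sets are equivalent to Rezk's globular model, and Henry~\cite{Henry}
showed how to do without degeneracies in Verity's theory of complicial
sets. For cubes with degeneracies, the comparison with simplices is due
to Doherty, Kapulkin and Maehara~\cite{DKM} when there are connections,
and to Doherty~\cite{Doherty} when there are none.
Campion~\cite{CampionCubes} and Gepner and Heine~\cite{GH} obtain
presentations by presheaves of spaces on cubes and on more general
oriented polytopes. Their method exhibits globular pasting diagrams as
retracts of the shapes, and so uses maps between shapes other than faces
and degeneracies. There is also the recognition principle of Barwick and
Schommer-Pries~\cite{BSP}, whose hypotheses concern a localisation
rather than the shapes themselves.

Buckley and Garner~\cite{BG} proposed that a comparison between weak
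models should start by building the shapes of one model inside the
other. To prepare for this, they showed that the orientals and the cubes
arise by iterating two operations, the lax \emph{cone} and the lax
\emph{cylinder}. In this paper we show that, for a large class of
shapes, the availability of these two operations decides the whole
comparison problem.

We call a category $A$ of shapes, faces and degeneracies a
\emph{geometry}. It is \emph{star-shaped} if each shape contracts laxly
onto its first vertex, compatibly with the degeneracies; this holds for
all the shapes named above. A presheaf on $A$ with thin cells generates
a weak $\omega$-category, and we invert those maps which induce
equivalences. Our first main result (Theorem~\ref{thm:cyl}) is that a
star-shaped geometry presents weak $\omega$-categories over its
classifying space $|A|$ \emph{if and only if it has cylinders}. Our
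second (Theorem~\ref{thm:cone}) is that it presents weak
$\omega$-categories \emph{if and only if it has cones}. Here the cone or
cylinder on a shape need not be a shape; it need only be assembled from
shapes. Our third (Theorem~\ref{thm:horn}) treats star-shaped geometries
which have no degeneracies and are closed under cones. For these, we
show that horn-filling conditions give an elementary definition of weak
$\omega$-category which is equivalent to the standard one.

The first two results are directed analogues of the theory of local test
categories and test categories of Grothendieck and
Cisinski~\cite{CisinskiTest}, with cones in the role of the
\emph{d\'ecalages} of~\cite{CM}. The difference between them is visible
in the simplest examples. Cubes without degeneracies present weak
$\omega$-categories over $\Omega S^2$, a space whose appearance in the
undirected theory is known from~\cite{AW,FRS}. If triangles are allowed
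as factors alongside intervals, the extra structure disappears and one
obtains weak $\omega$-categories exactly.

The main idea of the proof is to adjoin cones freely to a geometry. A
contraction then lets us trade each cell for a cone on a cell of lower
dimension, and so eventually for simplices. Thus we use Loubaton's
theorem, and do not reprove it. We do not treat algebraic definitions or
shapes with symmetries, and the hypothesis of star-shapedness cannot
simply be dropped (Remark~\ref{rk:sharp}).

The paper is arranged as follows. Section~\ref{sec:back} recalls the
results we use, and Section~\ref{sec:geom} defines geometries and their
cones and cylinders. Section~\ref{sec:dense} studies the free addition
of cones. Sections~\ref{sec:cyl}, \ref{sec:cone} and~\ref{sec:horn}
prove the three main results. Appendix~\ref{sec:app} contains some
verifications postponed from Sections~\ref{sec:geom}
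and~\ref{sec:dense}.

\section{Background}\label{sec:back}

We describe shapes using Steiner's theory~\cite{Steiner}. An
\emph{augmented directed complex} $K$ is a non-negatively graded chain
complex with an augmentation $\varepsilon$ and a submonoid of
\emph{positive} chains in each degree. We extend $\varepsilon$ by zero
to positive degrees. The cells of the strict $\omega$-category $\nu K$
are the tables $x=(x_i^-,x_i^+)_{i\geqslant0}$ of positive $i$-chains,
almost all zero, with
\[
 \varepsilon x_0^\pm=1\qquad\text{and}\qquad
 \partial x_{i+1}^\pm=x_i^+-x_i^- .
\]
An $n$-cell is a table vanishing above degree $n$, and we write $x_n$
for its top entry. The composite of $y$ and $z$ along a common boundary
$u$ is $y+z-u$.

Suppose that the positive chains are those with non-negative
coefficients in a finite basis, and write
$\partial b=\partial^+b-\partial^-b$ for the decomposition into positive
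chains of disjoint support. We call $K$ a \emph{Steiner complex}
(elsewhere, a finite \emph{strong} Steiner complex) if two conditions
hold. First, each basis element $b$ is the top entry of a cell $\at b$,
its \emph{atom}, whose two entries in each lower degree have disjoint
supports. Second, the basis has a partial order in which $b$ lies
strictly above the support of $\partial^-b$ and strictly below that of
$\partial^+b$. On Steiner complexes $\nu$ is fully faithful, and $\nu K$
is generated under composition by the atoms; we write $K$ for $\nu K$.
By considering a maximal element of its support, one sees that a
positive cycle of positive degree is zero.

By a \emph{weak $\omega$-category} we mean a complete Segal presheaf of
spaces on Joyal's category $\Theta$~\cite{Rezk}, that is, an
$(\infty,\infty)$-category with inductive equivalences. These form a
presentable cartesian closed $\infty$-category $\Cat$. A strict
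$\omega$-category is \emph{gaunt} if its only invertible cells are
identities, as is the case for Steiner complexes. Gaunt
$\omega$-categories form a full subcategory of $\Cat$, and mapping spaces
into them are discrete. In particular, naturality of maps into a diagram
of gaunt $\omega$-categories involves no higher coherence.

Write $D_n$ for the $n$-globe and $I=D_1$. If $T$ is a set of cells of
$X$ of positive dimension, we form $X[T^{-1}]$ by pushing out along the
collapses $D_n\to D_{n-1}$. By completeness, $X\to X[T^{-1}]$ is an
epimorphism, and a map out of $X$ factors through it just when it makes
the cells in $T$ invertible. Inverting all cells of dimension greater
than $m$ gives a colimit-preserving endofunctor $L_m$ of $\Cat$; the
space $L_0X$ is written $|X|$.

We rely on the following three results.

\begin{Thm}\label{thm:known}\leavevmode
\begin{enumerate}[(a)]
\item \textup{(Campion \cite[Theorem~B]{CampionPaste}; see
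also~\cite{Chanavat}.)} If a Steiner complex $K$ is obtained from a
subcomplex $K'$ by adding a basis element $b$ of degree $n$, then the
atom $\at b$ exhibits $K$ as $K'\sqcup_{\partial D_n}D_n$ in $\Cat$.
\item \textup{(Campion \cite{CampionGray}.)} The tensor product of
Steiner complexes extends to a monoidal structure $\otimes$ on $\Cat$
which preserves colimits in each variable.
\item \textup{(Loubaton \cite{Loubaton}.)} The model structure for
saturated complicial sets \cite{Verity,OR1} on stratified simplicial sets
presents $\Cat$. The equivalence takes $\Delta^n$ naturally to the $n$th
oriental, and takes the thin $n$-simplex to that oriental with its top
cell inverted.
\end{enumerate}
\end{Thm}

In (c) we use the comparison of~\cite{OR2}, which identifies a gaunt
$\omega$-category with its Street nerve and is compatible with the
functors $L_m$. The description of the simplices then follows from
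Maehara's theorem~\cite{Maehara} that $\Delta^n$ is weakly equivalent to
the nerve of the $n$th oriental.

\section{Shapes and geometries}\label{sec:geom}

We begin with the two basic operations. We place the interval on the
left, as this avoids signs; the convention of~\cite{BG} is obtained by
reversing cells of odd dimension.

\begin{Defn}
The \emph{cylinder} on a Steiner complex $K$ is $I\otimes K$. It has
basis elements $0b$, $1b$ and $eb$ for each basis element $b$ of $K$,
with $\partial(eb)=1b-0b-e\partial b$. The \emph{cone} $cK$ is obtained
by collapsing the end $0K$ to a vertex $o$; in it we write $b$ and $cb$
for the images of $1b$ and $eb$. For $X\in\Cat$ we put
$cX=1\sqcup_X(I\otimes X)$, the pushout being along the end $0$.
\end{Defn}

Both $I\otimes K$ and $cK$ are Steiner complexes, and
$c^{n+1}\emptyset$ is the $n$th oriental. The new atoms of the cylinder
are given by
\begin{equation}\label{eq:atom}
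 \at{eb}_i^-=0\at b_i^-+e\at b_{i-1}^+ ,\qquad
 \at{eb}_i^+=1\at b_i^++e\at b_{i-1}^- ,
\end{equation}
and the atoms $\at{cb}$ are their images.

A \emph{shape} of dimension $n$ is a Steiner complex $P$ with a basis
element $p$ of degree $n$, its \emph{top cell}, which lies in no proper
based subcomplex. Each basis element generates a shape, called a
\emph{face}. The basis elements of degree $n-1$ are the \emph{facets},
and $\partial P$ is spanned by all basis elements but $p$.

The next definition puts Street's notion of admissible horn in linear
form. Related notions appear in~\cite{HL,CH}.

\begin{Defn}\label{def:horn}
A cell $u$ of a Steiner complex is a \emph{whiskering} of a cell $x$ by
positive $i$-chains $w_i^\pm$ if $w_0^\pm=0$ and
\begin{equation}\label{eq:whisk}
 u_i^\pm=x_i^\pm+w_i^-+w_i^+\pm\partial w_{i+1}^\pm
 \qquad\text{for all $i\geqslant0$.}
\end{equation}
A \emph{horn} $(Q,T,x)$ consists of a shape $Q$ with top cell $q$, a set
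$T$ of basis elements of positive degree, and a facet $x\notin T$. It is
\emph{admissible} if $\at q$ is a whiskering of $\at x$ by chains
supported in $T$. We write $\Lambda\subset Q$ for the subcomplex
omitting $q$ and $x$.
\end{Defn}

Whiskerings compose by adding the chains $w$, and are preserved by maps
of complexes. The next two results are proved in
Appendix~\ref{sec:app}.

\begin{Lemma}\label{lem:whisk}\leavevmode
\begin{enumerate}[(a)]
\item The atom $\at{eb}$ is a whiskering of $\at{1b}$ by
$w_i^-=e\at b_{i-1}^-$ and $w_i^+=0$.
\item If $(Q,T,x)$ is admissible, then so are
$(I\otimes Q,\,0T\cup1T\cup eT,\,ex)$ and $(cQ,\,T\cup cT,\,cx)$.
\item An $n$-cell $u$ is a whiskering of $\at x$ for each basis element
$x$ occurring in $u_n$.
\item A cell is a whiskering of itself only by $w=0$.
\end{enumerate}
\end{Lemma}

\begin{Prop}\label{prop:weak}
The following hold in $\Cat$.
\begin{enumerate}[(a)]
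\item For an admissible horn,
$\Lambda[(T\cap\Lambda)^{-1}]\to Q[T^{-1}]$ is an equivalence. If $T$
contains every facet other than $x$, then $x$ is invertible in
$Q[T^{-1}]$.
\item For a Steiner complex $K$, the two meanings of $cK$ agree. The
projection $I\otimes K\to K$ is the localisation at the cells $eb$, and
$|cK|$ is contractible.
\item If $P$ is a shape of positive dimension, then
$I\otimes(P[p^{-1}])$ is $I\otimes P$ with $0p$, $1p$ and $ep$ inverted,
and $c(P[p^{-1}])$ is $cP$ with $p$ and $cp$ inverted.
\end{enumerate}
\end{Prop}

\begin{Defn}
A \emph{contraction} of a shape $P$, with first vertex $v=\at p_0^-$, is
a linear map $h\colon P\to P$ of degree $1$ which preserves positive
chains and satisfies
\[
 \partial hx+h\partial x=x-\varepsilon(x)v\qquad\text{and}\qquad
 h\at p_i^-=0\ \text{ for all $i$.}
\]
\end{Defn}

This is a variant of the \emph{expansions} of~\cite{ALM}. Every cone has
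a contraction, given by $hb=cb$ and $h(cb)=ho=0$. Contractions of $P$
and $P'$ induce one of $P\otimes P'$, namely
\begin{equation}\label{eq:prod}
 x\otimes y\mapsto hx\otimes y+\varepsilon(x)\,v\otimes h'y .
\end{equation}
Indeed, $\at{p\otimes p'}_k^-$ is a sum of terms
$\at p_i^-\otimes\at{p'}_{k-i}^\pm$, in which the sign is $-$ when
$i=0$, and \eqref{eq:prod} kills each of them.

A contraction determines a retraction $\hat h\colon cP\to P$, with
$o\mapsto v$ and $cb\mapsto hb$. It follows that $|P|$ is contractible.
Let $T_h$ be the set of basis elements killed by $\hat h$. By
Lemma~\ref{lem:whisk}(a), the atom $\at{cp}$ is a whiskering of $\at p$
by the chains $c\at p_{i-1}^-$. These are killed by $\hat h$, and hence
by positivity are supported in $T_h$. Thus
\begin{equation}\label{eq:base}
 \text{the horn $(cP,T_h,p)$ is admissible.}
\end{equation}

Recall that an \emph{Eilenberg--Zilber category} is a Reedy category
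whose degree-lowering maps, or \emph{degeneracies}, have sections and
are determined by their sets of sections~\cite[\S1.3]{CisinskiBook}. We
call the maps of the direct part \emph{faces}. Each cell of a presheaf
is then uniquely a degeneracy of a non-degenerate cell, and every
monomorphism is built by attaching representables $a$ along their
boundaries $\partial a$.

\begin{Defn}
A \emph{geometry} is an Eilenberg--Zilber category $A$ with a functor
$a\mapsto P_a$ to Steiner complexes, such that:
\begin{itemize}
\item $P_a$ is a shape whose dimension is the degree of $a$;
\item each face $b\to a$ maps $P_b$ isomorphically onto a face of $P_a$,
and each face of $P_a$ arises in this way exactly once.
\end{itemize}
It is \emph{plain} if it has no non-identity degeneracies. It is
\emph{star-shaped} if the $P_a$ admit contractions commuting with the
degeneracies. No compatibility with faces is required.
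\end{Defn}

The simplex category is a star-shaped geometry. By~\eqref{eq:prod}, so
are the cube categories, with or without connections. The faces of any
star-shaped geometry form a plain one; we write $\Delta_+$ and $\square_+$
for the plain geometries of simplices and cubes. Each slice $A/a$ of a
star-shaped geometry is again one.

\begin{Defn}
A \emph{marked $A$-set} is a presheaf of sets on $A$ with a set of cells
of positive dimension, called \emph{thin}, which includes the degenerate
cells. These form a category $\M_A$, whose maps preserve thinness. The
\emph{realisation} $RX\in\Cat$ is obtained from $\colim_{a\to X}P_a$ by
inverting the top cells of the thin cells of $X$. We write $W$ for the
class of maps inverted by $R$, and call a monomorphism in $W$
\emph{acyclic}.
\end{Defn}

Unless we say otherwise, a presheaf carries the minimal marking. We
write $a^t$ for the representable $a$ with its top cell also thin, and
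$X^\sharp$ for $X$ with the maximal marking. The monomorphisms of $\M_A$
are generated by the maps $\partial a\to a$ and $a\to a^t$.

The functor $R$ preserves coproducts, filtered colimits and pushouts
along monomorphisms, since the inclusion of presheaves of sets into
presheaves of spaces does. By Theorem~\ref{thm:known}(a) and induction,
it takes a subobject of $a$ to the corresponding subcomplex of $P_a$.
Since shapes are generated by their atoms, marking all cells of $X$
above dimension $m$ changes the realisation to $L_mRX$.

\begin{Defn}\label{def:has}
Let $A^\lhd$ be $A$ with an initial object $\emptyset$ adjoined, whose
shape is the zero complex.
\begin{itemize}
\item We say that $A$ \emph{has cones} if there are a functor
$C\colon A^\lhd\to\M_A$ and natural maps $a\to Ca$ which realise,
naturally in $a$, the inclusions $P_a\to cP_a$.
\item We say that $A$ \emph{has cylinders} if there are a
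colimit-preserving functor $\Cyl$ from $A$-sets to $\M_A$ and natural
maps $\iota_0,\iota_1\colon K\to\Cyl K$ with the following properties.
On representables they realise, naturally in $a$, the two ends of
$I\otimes P_a$; and for each monomorphism $K\to L$, the map
$\Cyl K\sqcup_{K\sqcup K}(L\sqcup L)\to\Cyl L$ is a monomorphism.
\end{itemize}
\end{Defn}

\section{Density}\label{sec:dense}

In this section we work with presheaves of spaces, and show that freely
adding cones to a star-shaped geometry always yields a model. Fix a
geometry $A$, and let $A^t\subset\M_A$ be the full subcategory on the
objects $a$ and $a^t$. The restriction of $R$ to $A^t$ extends to a
colimit-preserving functor $R\colon\Psh(A^t)\to\Cat$ on presheaves of
spaces, with a right adjoint $N$.

This agrees with our earlier use of $R$. More generally, a presheaf of
sets $X$ on $A^t$ has the same realisation as the marked $A$-set whose
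thin cells are the images of the maps $X(a^t)\to X(a)$. To see this,
note that the forgetful functor $A^t/X\to A/X$ is a right adjoint, hence
cofinal, and that each $Ra\to Ra^t$ is an epimorphism.

Let $\T_A$ be the localisation of $\Psh(A^t)$ at the maps inverted by
$R$. It is presentable~\cite[\S5.5.4]{Lurie}, and $R\colon\T_A\to\Cat$
is conservative and preserves colimits. We call $A$ \emph{dense} if this
functor is an equivalence, or equivalently if the counit $RN\to1$ is
invertible.

\begin{Lemma}\label{lem:dense}
If $R\colon\M_A[W^{-1}]\to\Cat$ is an equivalence of
$\infty$-categories, then $A$ is dense.
\end{Lemma}
\begin{proof}
The functor $\M_A\to\T_A$ inverts $W$. It therefore induces
$S\colon\Cat\to\T_A$, with $RS\simeq1$ and with $SR\simeq1$ on $A^t$.
Since $R$ reflects colimits, $S$ preserves them. Hence $SR\simeq1$ on
all of $\T_A$.
\end{proof}

For $X\in\T_A$, call an epimorphism $q\colon RX\to Y$ \emph{liftable} if
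it is the realisation of some map $X\to X'$.

\begin{Lemma}\label{lem:lift}
A lift $X\to X'$ of $q$ is an epimorphism, and a map $X\to Z$ factors
through it just when $RX\to RZ$ factors through $q$. Thus lifts are
unique, and are natural in any diagram of liftable epimorphisms. The
maps $RX\to L_mRX$ are liftable.
\end{Lemma}
\begin{proof}
A map is an epimorphism when its codiagonal is invertible, and $X\to Z$
factors through an epimorphism $X\to X'$ when $Z\to Z\sqcup_XX'$ is
invertible. Both conditions are detected by $R$. For the last claim,
mark the cells above dimension $m$ in each object of $A^t$, and extend
by colimits.
\end{proof}

We shall use this in two ways. First, let $A'$ be a geometry and let
$r\colon A'\to\T_A$ lift its functor of shapes. For an $n$-dimensional
shape we have $P[p^{-1}]=L_{n-1}P$. So $r$ extends uniquely to a lift on
$(A')^t$, and hence to a colimit-preserving functor
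$r_!\colon\T_{A'}\to\T_A$ commuting with $R$.

Second, suppose that $A$ has cones. By Proposition~\ref{prop:weak}(c),
the map $cRa\to cRa^t$ is a pushout of $Ra\to Ra^t$ followed by the
reflection $L_n$, where $n=\dim a$; so it is liftable. Thus $C$ extends
to $A^t$. Extending by colimits under $C\emptyset$, we obtain a pointed
endofunctor $1\to C$ of $\T_A$ which lifts $1\to c$. In the same way,
cylinders extend to an endofunctor $\Cyl$ of $\T_A$ which lifts
$I\otimes(-)$ together with its two ends.

\begin{Defn}
Let $\mathbf O$ be the category of finite ordinals $k\geqslant0$ and
order-preserving injections. The \emph{cone closure} $A^\star$ of a
geometry $A$ is $\mathbf O\times A^\lhd$ with its initial object
removed. We write $c^ka$ for $(k,a)$, and give it the shape $c^kP_a$.
\end{Defn}

This is a geometry with cones. It contains $A$, and it contains
$\Delta_+$ as the objects $c^k\emptyset$. Since $\mathbf O$ is the free
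monoidal $\infty$-category on a pointed object, the powers $C^k$ of any
pointed endofunctor are functorial in $k\in\mathbf O$.

When $A$ is empty, $A^\star=\Delta_+$. This case follows from
Theorem~\ref{thm:known}(c) by an argument essentially due to
Henry~\cite[\S5.5]{Henry}. We give the form we need in
Appendix~\ref{sec:app}.

\begin{Prop}\label{prop:simp}
Realisation induces an equivalence $\M_{\Delta_+}[W^{-1}]\simeq\Cat$. A
marked semi-simplicial set which has the extension property for the
complicial horn, thinness and saturation maps has it for every acyclic
monomorphism.
\end{Prop}

\begin{Prop}\label{prop:free}
The cone closure of a star-shaped geometry is dense.
\end{Prop}
\begin{proof}
Let $A_n\subset A$ be the full subcategory on objects of dimension less
than $n$, and put $\mathcal S_n=\T_{A_n^\star}$. The counit for $A^\star$
is the filtered colimit of the counits for the $A_n^\star$, so it
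suffices to show that each of these is dense. For $n=0$ we use
Proposition~\ref{prop:simp} and Lemma~\ref{lem:dense}.

Suppose that $A_n^\star$ is dense. The inclusion induces a
colimit-preserving functor $F\colon\mathcal S_n\to\mathcal S_{n+1}$ which
commutes with $R$, and so has a left inverse. We must find a right
inverse. Let $y\colon A_{n+1}\to\mathcal S_{n+1}$ be the Yoneda functor,
and let $t\colon A_{n+1}\to\mathcal S_n\simeq\Cat$ be the functor
$a\mapsto P_a$. The functors $y$ and $Ft$ agree on $A_n$, and we claim
that this identification extends to $A_{n+1}$.

An extension of a functor from $A_n$ to $A_{n+1}$ amounts to a
factorisation, for each $a$ of dimension $n$, of the map from the
latching object to the matching object~\cite[\S A.2.9]{Lurie}. So fix
$a$. We need an equivalence $ya\simeq Fta$ under $\partial a$ which is
coherently compatible with the degeneracies out of $a$.

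For each degeneracy $a\to b$, including the identity, let $Qb$ be the
representable $cb$, with a cell declared thin when $\hat h_b$ kills its
top cell. Let $Hb\in\mathcal S_n$ be the restriction of $Qb$ to
$A_n^\star$. Since $R$ is an equivalence on $\mathcal S_n$, the
retraction $\hat h_b$ defines a map $Hb\to tb$. Now form
\begin{equation}\label{eq:zig}
 yb\longrightarrow Eb:=Qb\sqcup_{FHb}Ftb\longleftarrow Ftb .
\end{equation}
This diagram is natural in $b$ with respect to degeneracies, because the
contractions commute with them. As $\hat h_b$ is a retraction, it is a
diagram under the $(n-1)$-skeleton of $yb$. In particular, when
$b\neq a$ we have $FHb=Qb$, and \eqref{eq:zig} is the given
identification.

When $b=a$, the map $FHa\to Qa$ realises the horn
inclusion~\eqref{eq:base}. It is an equivalence by
Proposition~\ref{prop:weak}(a), and hence so is $Fta\to Ea$. The map
$REa\to P_a$ induced by $\hat h_a$ is a retraction of both realised maps
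in~\eqref{eq:zig}, so $ya\to Ea$ is an equivalence too. This proves the
claim.

By the uniqueness in Lemma~\ref{lem:lift}, $F$ commutes with the cone
endofunctors of $\mathcal S_n$ and $\mathcal S_{n+1}$. Define
$r\colon A_{n+1}^\star\to\mathcal S_n$ by $r(c^ka)=C^kta$, where
$t\emptyset$ is initial. Then $Fr(c^ka)\simeq C^kya=c^ka$, naturally in
$k$ and $a$. Therefore $Fr_!\simeq1$, as required.
\end{proof}

\section{Cylinders}\label{sec:cyl}

We can now prove our first main result. Let $A$ be star-shaped. Each
$R(a^\sharp)=|P_a|$ is contractible, so the terminal marked $A$-set has
realisation $\colim_AR(a^\sharp)=|A|$. Realisation therefore lifts to a
functor $\bar R$ with values in $\Cat/|A|$.

\begin{Defn}\label{def:presents}
We say that $A$ \emph{presents} $\Cat/|A|$ if:
\begin{enumerate}[(i)]
\item $\bar R$ induces an equivalence $\M_A[W^{-1}]\simeq\Cat/|A|$;
\item every map $\bar RK\to Y$ is, up to equivalence under $\bar RK$,
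the realisation of a monomorphism $K\to L$.
\end{enumerate}
\end{Defn}

Condition (ii) says that the monomorphisms serve as cofibrations. We ask
for it in place of a Quillen model structure, which need not exist when
there are no degeneracies.

\begin{Thm}\label{thm:cyl}
A star-shaped geometry $A$ presents $\Cat/|A|$ if and only if it has
cylinders.
\end{Thm}
\begin{proof}
Suppose that $A$ has cylinders. We first show that
$\bar R\colon\T_A\to\Cat/|A|$ is an equivalence. The idea is to form
cones whose apex varies over $|A|$.

Let $\mathcal E$ be the $\infty$-category of arrows $K\to Z$ in $\T_A$
with $RZ\simeq1$. Writing $(-)^\sharp$ for the lift of $L_0$, define an
endofunctor of $\mathcal E$ by
\[
 C(K\to Z)=\bigl(Z\sqcup_K\Cyl K\longrightarrow(\Cyl Z)^\sharp\bigr),
\]
where the pushout and the map out of $Z$ use $\iota_0$. It is pointed by
$\iota_1$, and it lifts $1\to c$ along the functor
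$(K\to Z)\mapsto RK$.

Let $\mathcal J\to A$ be the opfibration with fibres
$((A/a)^\star)^t$. We define $r\colon\mathcal J\to\T_A$ by sending the
object $c^kb$ over $a$ to the domain of $C^k(b\to a^\sharp)$, and
extending to thin objects by Lemma~\ref{lem:lift}. Let
$\rho\colon\mathcal J\to A\times\Cat$ be given by projection and
realisation, and let $F\colon A\times\Cat\to\T_A$ be the left Kan
extension of $r$ along $\rho$. Since $\rho$ preserves opcartesian maps,
this extension is computed fibrewise:
\[
 F(a,Y)=\colim_{z\in((A/a)^\star)^t,\ Rz\to Y}r(a,z).
\]
We have $Rr(a,z)\simeq Rz$ naturally, and $(A/a)^\star$ is dense by
Proposition~\ref{prop:free}. Hence $RF(a,Y)\simeq Y$ naturally. Since
$R$ is conservative, it follows that $F$ inverts the maps of $A$, that
it preserves colimits in $Y$, and that the unit $r\to F\rho$ is
invertible.

Now $\Cat/|A|\simeq\mathrm{Fun}(|A|,\Cat)$. Indeed, this holds for
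presheaves on $\Theta$ by descent, and the Segal and completeness
conditions over a space can be checked on fibres. So colimit-preserving
functors out of $\Cat/|A|$ correspond, by restriction along
\[
 \kappa\colon A\times\Cat\to\Cat/|A|,\qquad
 \kappa(a,Y)=(Y\to\{a\}\to|A|),
\]
to functors which invert the maps of $A$ and preserve colimits in $Y$.
Let $\bar F$ correspond to $F$.

The apex $c\emptyset$ realises to $1$, so
$F(a,1)\simeq r(a,c\emptyset)=a^\sharp$, whose realisation over $|A|$ is
the point $a$. The maps $F(a,Y)\to F(a,1)$ now show that
$\bar RF\simeq\kappa$, and so $\bar R\bar F\simeq1$. In the other
direction, let $s\colon A^t\to\mathcal J$ send $a$ and $a^t$ to
themselves, regarded as lying over $a$ by the identity. Then $rs$ is the
Yoneda functor, and
\[
 \bar F\bar R\,rs\simeq\bar F\bar RF\rho s\simeq\bar F\kappa\rho s
 \simeq F\rho s\simeq rs .
\]
Hence $\bar F\bar R\simeq1$, and $\T_A\simeq\Cat/|A|$.

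Next we pass from presheaves of spaces to presheaves of sets. For
$z\in\{a,a^t\}$, let $Jz$ be $\Cyl a$, with a cell declared thin when it
becomes invertible under $I\otimes P_a\to P_a\to Rz$. For each face $b$
of $a$, this marks all cells of $\Cyl b$ above the dimension of $b$, and
so inverts the top cell of $I\otimes P_b$. By
Proposition~\ref{prop:weak}(b), it follows that $RJz\simeq Rz$.
Extending by colimits, we obtain an endofunctor $J$ of $\M_A$ for which
both $\iota_0$ and $\iota_1$ are acyclic.

The powers $J^m$ form a functor on $\square_+$, which extends by
colimits to an action $S\odot K$ of precubical sets $S$ on $\M_A$. By
iterating the last condition of Definition~\ref{def:has}, we see that
the pushout-product of two monomorphisms for this action is a
monomorphism. So in $\T_A$, the object $S\odot K$ is the colimit over
the cubes of $S$ of a diagram of equivalences. If $S$ is contractible,
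each of its vertices thus induces an acyclic map $K\to S\odot K$.

Let $V^k$ be the union of the facets $x_i=1$ of the $(k+1)$-cube. It is
contractible, and $V^0$ is a point. Inserting coordinates equal to $0$
makes $V^\bullet$ a semi-cosimplicial object whose latching maps are
monomorphisms. Given a simplicial presheaf $X$ on $A^t$, regard each
level $X_k$ as a marked $A$-set, as in Section~\ref{sec:dense}, and put
\[
 GX=\int^{[k]\in\Delta_+}V^k\odot X_k\ \in\M_A .
\]
This coend is built by pushouts along monomorphisms, so it is also a
coend in $\T_A$; and $G$ preserves monomorphisms. In $\T_A$ the functor
$k\mapsto V^k\odot K$ inverts all maps of the weakly contractible
category $\Delta_+$, and so is naturally constant at $K$. Therefore
$GX\simeq\colim_kX_k\simeq X$ in $\T_A$, naturally in $X$. For a marked
$A$-set $K$, viewed as a constant simplicial presheaf, this equivalence
is inverse to the inclusion $K\to GK$ of the term $k=0$.

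It follows that $\M_A[W^{-1}]\to\T_A$ is an equivalence with inverse
induced by $G$, which proves (i). For (ii), a map $\bar RK\to Y$ is
represented by a monomorphism $K\to X$ of simplicial presheaves, and we
take the composite $K\to GK\to GX$.

Conversely, suppose that (ii) holds. Let $\Psh'\subset\Psh(A^t)$ be the
reflective subcategory of those $X$ for which each $X(a^t)\to X(a)$ is a
monomorphism. It contains the values of the right adjoint $\bar N$ of
$\bar R$. It also contains $\M_A$, as a full subcategory closed under
coproducts, filtered colimits and pushouts along monomorphisms. Call a
map in $\Psh'$ a \emph{cover} if it has the right lifting property for
the monomorphisms of $\M_A$. By the small object argument, any map out
of a marked $A$-set factors as a monomorphism in $\M_A$ followed by a
cover.

Regard $I\otimes P_a$ as lying over $|A|$ through its projection to
$P_a$. By Reedy induction on $a$, factor the inclusion of the ends as a
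natural composite
\[
 a\sqcup a\longrightarrow\Cyl a\longrightarrow\bar N(I\otimes P_a),
\]
where the relative latching maps of the first part are monomorphisms in
$\M_A$ and the relative matching maps of the second are covers. Each
component of the second part is then a cover. By (ii), the map
$\bar R\Cyl a\to I\otimes P_a$ is realised by a monomorphism
$\Cyl a\to L$. Lifting against the cover shows that $\Cyl a$ is a
retract of $L$ over $\bar N(I\otimes P_a)$. So
$R\Cyl a\to I\otimes P_a$ is a retract of an equivalence, and hence an
equivalence. The colimit-preserving extension of $\Cyl$ now satisfies
Definition~\ref{def:has}.
\end{proof}

As an application, let $\Pi_m$, for $1\leqslant m\leqslant\infty$, be the
plain geometry of products of simplices of dimension at most $m$. Its
objects are the finite words $(k_1,\dots,k_r)$ of integers with
$1\leqslant k_i\leqslant m$. The shape of a word is the tensor product
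of the corresponding orientals, and a face is named by the dimensions of
its factors, with zeros deleted. Thus $\Pi_1=\square_+$.

\begin{Cor}
If $m$ is even or infinite, then $\Pi_m$ presents $\Cat$. If $m$ is odd,
then $\Pi_m$ presents $\Cat/\Omega S^{m+1}$. In particular, marked
precubical sets present weak $\omega$-categories over $\Omega S^2$.
\end{Cor}
\begin{proof}
The geometry is star-shaped by~\eqref{eq:prod}, and prefixing the letter
$1$ gives cylinders. Let $Z_m$ be the realisation of the semi-simplicial
set with one simplex in each dimension up to $m$. The space $|\Pi_m|$
has one product of simplices for each word, glued so as to form the
James construction on $Z_m$. It is therefore equivalent to
$\Omega\Sigma Z_m$~\cite{James}. The cellular differentials of $Z_m$ are
alternately $0$ and $1$, and $Z_m$ is simply connected for
$m\geqslant2$. So $Z_m\simeq S^m$ for odd $m$, and $Z_m$ is contractible
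otherwise.
\end{proof}

The cube categories with degeneracies have cylinders and a terminal
object, and so present $\Cat$. This agrees with~\cite{DKM,Doherty},
where the fibrant objects are also described.

\section{Cones}\label{sec:cone}

Our second main result identifies the geometries which give weak
$\omega$-categories themselves. In this case, condition (ii) of
Definition~\ref{def:presents} turns out to be automatic.

\begin{Thm}\label{thm:cone}
For a star-shaped geometry $A$, the following are equivalent:
\begin{enumerate}[(1)]
\item $A$ has cones;
\item $A$ is dense;
\item $A$ has cylinders and $|A|$ is contractible;
\item realisation induces an equivalence $\M_A[W^{-1}]\simeq\Cat$.
\end{enumerate}
When they hold, $A$ presents $\Cat$.
\end{Thm}
\begin{proof}
Theorem~\ref{thm:cyl} shows that (3) implies (4) and the last sentence,
and Lemma~\ref{lem:dense} shows that (4) implies (2). The nerve $NY$ of
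a gaunt $Y$ is a marked $A$-set, so (2) implies (1) on taking
$Ca=N(cP_a)$.

Assume (1), and define $r\colon A^\star\to\T_A$ by $r(c^ka)=C^ka$. Then
$r_!$ is a retraction of the functor $\T_A\to\T_{A^\star}$ induced by
inclusion, and both functors commute with $R$. By
Proposition~\ref{prop:free}, $R$ is an equivalence on $\T_{A^\star}$.
Its inverse followed by $r_!$ is then inverse to $R$ on $\T_A$, which
gives (2).

Finally, assume (2). Then $|A|\simeq RN1\simeq1$. The construction of
cylinders in Theorem~\ref{thm:cyl} used condition (ii) only for gaunt
targets, so to prove (3) it suffices to realise any map $RK\to Y$, with
$Y$ gaunt, by a monomorphism.

Let $\lambda K$ be the colimit of the shapes of the cells of $K$, taken
in augmented directed complexes. It has the non-degenerate cells as a
basis, so $\nu\lambda K$ is gaunt. Let $Z$ be obtained from
$\nu\lambda K$ by adjoining a strict initial object. Then $Z$ is gaunt
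and $|Z|$ is contractible.

The evident map $K\to(NZ)^\sharp$ is injective, by induction on
dimension. Indeed, a non-degenerate cell is determined by the image of
its top cell in $\lambda K$, while a degenerate cell has image zero and
is determined by its boundary. For the last point, suppose that
$\sigma^*u$ and $\tau^*v$ are degenerate with the same boundary, where
$u$ and $v$ are non-degenerate. Restricting along sections of $\sigma$
and $\tau$ shows that $u=v$ and that $\sigma$ and $\tau$ have the same
sections; hence $\sigma=\tau$.

We thus have a monomorphism $K\to L:=NY\times(NZ)^\sharp$ over $NY$. By
density, $RL$ is a localisation of $Y\times Z$ at cells which become
identities in $Y$. It inverts all positive-dimensional cells of
$\{y\}\times Z$ for each object $y$, because
$R((NZ)^\sharp)\simeq|Z|$. Invertibility of cells in a cartesian
internal hom is detected objectwise, so inverting these cells already
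yields $Y\times|Z|\simeq Y$. Hence $RL\simeq Y$, as required.
\end{proof}

Since marking all cells above dimension $n$ realises $L_n$, the
equivalence in (4) restricts to one between marked $A$-sets which are
thin above dimension $n$ and $(\infty,n)$-categories.

\begin{Rk}\label{rk:sharp}
The theorem fails without star-shapedness. Let $P$ have vertices
$s,u,v,t$, edges $su,ut,sv,vt$, two further edges $f,f'\colon u\to v$,
and higher basis elements with
\[
 \partial\alpha=sv-su-f,\qquad \partial\beta=f+vt-ut,\qquad
 \partial p=\alpha'+\beta'-\alpha-\beta ,
\]
where $\alpha'$ and $\beta'$ are defined using $f'$. This is a shape, as
witnessed by the order
\[
 s,\ su,\ u,\ ut,\ \beta,\ f,\ \alpha,\ p,\ \beta',\ f',\ \alpha',\
 sv,\ v,\ vt,\ t .
\]
A retraction $cP\to P$ would send $o$ to $s$, and would provide a path
from $s$ to $v$ with a $2$-cell to every parallel path. There is no such
path, as $su+f$ and $su+f'$ are both minimal.

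Let $A$ be the cone closure of the plain geometry of faces of $P$, so
that $A$ has cones. By the above, the identity $x$ of $P$ is not a
proper face of any cell of $NP$. So $RNP$ is obtained from
$R(NP\setminus x)$ by freely attaching a $3$-cell. Counting occurrences
of this cell defines a non-constant map from $RNP$ to the threefold
delooping of $\mathbb N$ which is constant on $R(NP\setminus x)$. But the
simplices of $NP$ already realise $P$, since $\Delta_+$ is dense. If $A$
were dense, then $R(NP\setminus x)\to RNP$ would have a section, which
is a contradiction.
\end{Rk}

\section{Horns}\label{sec:horn}

So far, the class $W$ has been defined by reference to $\Cat$. Our third
main result removes this reference. Say that a plain geometry $A$ is
\emph{closed under cones} if it has cones for which every $Ca$ is
representable. One example has as objects all words in the cone and
cylinder operations, applied to the point; its shapes include the
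orientals and the cubes. For any such $A$, iteration gives a
shape-preserving retraction $A^\star\to A$. In particular, each marked
$A$-set has an underlying marked semi-simplicial set.

\begin{Defn}
A marked $A$-set $X$ is \emph{complicial} if the following hold, where
$(P_a,T,x)$ ranges over admissible horns and the cells in $T$ are marked
thin.
\begin{itemize}
\item Every map $\Lambda\to X$ extends to $a$.
\item If a map $a\to X$ takes all facets other than $x$ to thin cells,
then it takes $x$ to a thin cell.
\item The underlying semi-simplicial set is \emph{saturated}: any map
out of a join $\Delta^k\star\Delta^3_{\mathrm{eq}}\star\Delta^l$, for
$k,l\geqslant-1$, extends to
$\Delta^k\star(\Delta^3)^\sharp\star\Delta^l$.
\end{itemize}
Here the thin cells of $\Delta^3_{\mathrm{eq}}$ are the edges $02$ and
$13$ and all higher simplices, and a simplex of a join is thin when one
of its parts is. A \emph{trivial fibration} is a map with the right
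lifting property for all $\partial a\to a$ and $a\to a^t$.
\end{Defn}

We call the maps expressing the first two conditions \emph{horn} and
\emph{thinness extensions}. They are acyclic by
Proposition~\ref{prop:weak}(a), and the saturation maps are acyclic by
Theorem~\ref{thm:known}(c).

Verity's complicial horns are admissible. This is clear for the two
horns of dimension $1$ and the inner horn of dimension $2$. The others
are obtained from these by adding initial and final vertices, which
preserves admissibility by Lemma~\ref{lem:whisk}(b) and its mirror
image. So Proposition~\ref{prop:simp} applies to the simplices of a
complicial $A$-set.

\begin{Lemma}\label{lem:two}
Let $h$ be a contraction of $P$. Then $cP$ has exactly one facet
$x\neq p$ outside $T_h$, and the horn $(cP,T_h,x)$ is admissible.
\end{Lemma}
\begin{proof}
Let $n=\dim P$. By~\eqref{eq:base} we have $\hat h\at{cp}=\at p$. So
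$\hat h$ takes both $\partial^+(cp)$ and $\partial^-(cp)$ to $p$. By
positivity, each of these contains exactly one basis element not killed
by $\hat h$. In the first it is $p$; let $x$ be the one in the second.

By Lemma~\ref{lem:whisk}(c), the source of $\at{cp}$ is a whiskering of
$\at x$. Adding $w_{n+1}^+=cp$, we see that $\at{cp}$ is a whiskering of
$\at x$, by $w$ say. Hence $\at p$ is a whiskering of $\hat h\at x$ by
$\hat hw$. But $\hat h\at x$ has top entry $p$, and so is itself a
whiskering of $\at p$, by $w'$ say. Lemma~\ref{lem:whisk}(d) gives
$\hat hw+w'=0$. Thus $\hat hw=0$, and $w$ is supported in $T_h$.
\end{proof}

\begin{Thm}\label{thm:horn}
Let $A$ be a plain star-shaped geometry which is closed under cones. A
marked $A$-set is complicial if and only if it has the extension
property for all acyclic monomorphisms. The localisation of the category
of complicial $A$-sets at the trivial fibrations is equivalent to
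$\Cat$.
\end{Thm}
\begin{proof}
For the first statement, only the forward direction needs proof. A
complicial $A$-set pulls back along the retraction $A^\star\to A$ to a
complicial $A^\star$-set, so it suffices to treat $A^\star$. Call an
acyclic monomorphism of marked $A^\star$-sets \emph{anodyne} if
complicial $A^\star$-sets have the extension property for it. Anodyne
maps are stable under pushout and transfinite composition. By
Proposition~\ref{prop:simp}, they include all acyclic monomorphisms of
$\Delta_+$-sets.

Let $B\subset B'$ be subcategories of $A^\star$ closed under faces. A
\emph{reduction} of $B'$ to $B$ consists of colimit-preserving functors
$t\colon\M_{B'}\to\M_B$ and $M\colon\M_{B'}\to\M_{B'}$, with $t$
preserving monomorphisms, and natural maps $K\to MK\leftarrow tK$. We
require that, for each monomorphism $K\to L$, the two maps
\begin{equation}\label{eq:red}
 L\sqcup_KMK\longrightarrow ML\longleftarrow tL\sqcup_{tK}MK
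\end{equation}
be anodyne. It is enough to check this on generating monomorphisms.

If $B'$ reduces to $\Delta_+$, then every acyclic monomorphism $K\to L$
of $B'$-sets is anodyne. Indeed, $tK\to tL$ is then acyclic. So a map
from $K$ to a complicial $A^\star$-set extends in turn over $MK$, over
$tL$ and over $ML$, and we restrict the result to $L$.

Reductions compose: given $(t',M')$ from $B''$ to $B'$ and $(t,M)$ from
$B'$ to $B$, we take $tt'$ and $M'\sqcup_{t'}Mt'$. We shall construct by
induction a reduction of $A_{n+1}^\star$ to $A_n^\star$ for which $t$
and $M$ are the identity on $A_n^\star$-sets. The composite reductions
to $\Delta_+$ then extend one another, and their union is a reduction of
$A^\star$.

Let $a\in A$ have dimension $n$. Let $Q$ be $ca$ marked by $T_h$, let
$x$ be as in Lemma~\ref{lem:two}, and let $H\subset Q$ omit the cells
$cp$, $p$ and $x$. Then $H$ is an $A_n^\star$-set containing
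$\partial a$, and $\hat h$ induces a map $RH\to\partial P_a$. By
Theorem~\ref{thm:cone} for $A_n^\star$, this map is realised by a
monomorphism $H\to H'$ of $A_n^\star$-sets. The composite
$\partial a\to H'$ is acyclic, and hence anodyne by induction. Put
\[
 Ma=H'\sqcup_HQ\qquad\text{and}\qquad ta=H'\cup\{x\}\subset Ma .
\]
The inclusion $ta\to Ma$ is a pushout of the horn extension at $p$. The
inclusion $a\to Ma$ is a pushout of $\partial a\to H'$, followed by a
pushout of the horn extension at $x$.

A marked $A^\star$-set $K$ has a cone $cK$, with cells $o$, $z$ and $cz$
for $z$ in $K$, where $cz$ is thin just when $z$ is. By
Proposition~\ref{prop:weak} we have $RcK\simeq cRK$. We put
$M(c^ka)=c^kMa$ and $t(c^ka)=c^kta$. For the boundary inclusion of
$c^ka$, the maps~\eqref{eq:red} are obtained from $a\to Ma$ and
$ta\to Ma$ by applying $k$ times the operation
\[
 (K\to L)\longmapsto(cK\sqcup_KL\to cL).
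\]
This operation is compatible with pushouts and composites. It preserves
acyclic monomorphisms of $A_n^\star$-sets, and it preserves horn
extensions by Lemma~\ref{lem:whisk}(b). So both maps are anodyne.

For the thin cell $(c^ka)^t$, we additionally mark $c^kx$ in $t(c^ka)$,
and both $c^kx$ and $c^kp$ in $M(c^ka)$. All other facets of $c^kQ$ are
thin already, so the maps~\eqref{eq:red} are pushouts of thinness
extensions. This completes the reduction, and proves the first
statement.

For the second statement, we use condition (ii) for $A$, which holds by
Theorem~\ref{thm:cone}. We begin with an observation:
\begin{itemize}
\item[$(*)$] a map from $K$ to a complicial $Y$ extends along a
monomorphism $K\to L$ whenever its realisation extends along $RK\to RL$.
\end{itemize}
Indeed, the hypothesis gives a retraction $R(Y\sqcup_KL)\to RY$, which we
realise by a monomorphism $Y\sqcup_KL\to Y'$. Then $Y\to Y'$ is acyclic,
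and so has a retraction.

By the small object argument, each marked $A$-set has a functorial
acyclic monomorphism into a complicial one. So complicial $A$-sets,
localised at $W$, give $\Cat$. It remains to show that inverting $W$ is
the same as inverting the trivial fibrations.

Let $g\colon X\to Y$ be a trivial fibration of complicial $A$-sets, and
choose a section $s$. Realise the codiagonal of $RX$ by a monomorphism
$X\sqcup X\to\tilde X$. By $(*)$, the map $(g,g)$ extends to $\tilde X$.
Lifting against $g$, we extend $(1,sg)$ to a map $\tilde X\to X$. Hence
$R(sg)\simeq1$, and $g\in W$.

Conversely, let $f\colon X\to Y$ be a map of complicial $A$-sets in $W$.
Consider factorisations $X\to Z\to X\times Y$ of $(1,f)$ whose first map
is acyclic, starting from $Z=X$. Suppose given a lifting problem for
$Z\to Y$ against a generating monomorphism $K\to L$. Realise
$R(Z\sqcup_KL)\to RY$ by a monomorphism $Z\sqcup_KL\to Z'$. Then
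$Z\to Z'$ is acyclic, so $Z\to X$ extends to $Z'$; and
$Z\sqcup_KL\to Y$ extends to $Z'$ by $(*)$. Thus $Z'$ is a factorisation
of the same kind in which the problem has a solution. The same applies
to problems for $Z\to X$.

Solving all such problems at once and iterating $\omega$ times, we reach
a factorisation in which both projections are trivial fibrations. The
object $Z$ is then complicial. So $f$ is a section of a trivial
fibration followed by a trivial fibration, as required.
\end{proof}

\appendix
\section{Proofs of the auxiliary results}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:whisk}]
For (a), the positive case of~\eqref{eq:whisk} is immediate
from~\eqref{eq:atom}, and the negative case follows from
\[
 \partial(e\at b_i^-)=1\at b_i^--0\at b_i^--e\at b_{i-1}^++e\at b_{i-1}^- .
\]

For (b), let $\at q$ be a whiskering of $\at x$ by $w$, and put
\[
 \tilde w_i^-=0w_i^-+ew_{i-1}^+ ,\qquad
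 \tilde w_i^+=1w_i^++ew_{i-1}^- .
\]
Expanding the differential gives
\[
 \tilde w_i^-+\tilde w_i^+-\partial\tilde w_{i+1}^-
 =0(w_i^-+w_i^+-\partial w_{i+1}^-)
 +e(w_{i-1}^-+w_{i-1}^++\partial w_i^+),
\]
which is $\at{eq}_i^--\at{ex}_i^-$ by~\eqref{eq:atom}. The positive case
is symmetric. For the cone, take the image under $I\otimes Q\to cQ$.

For (c), since cells are composites of atoms, it suffices to show that a
composite is a whiskering of each of its factors. Suppose that the
$j$-target of $y$ is the $j$-source of $z$. Their composite is the
whiskering of $y$ by $w_i^+=z_i^-$ for $i>j$, all other chains being
zero. It is likewise the whiskering of $z$ by $w_i^-=y_i^+$ for $i>j$.

For (d), suppose that $w_i^\pm=0$. Then~\eqref{eq:whisk} says that the
chains $w_{i+1}^\pm$ are positive cycles, so they also vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
For (a), let $Q$ have dimension $n+1$, and let $w$ witness
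admissibility. Let $x^{(i)}$ be the table which agrees with $\at q$
below degree $i$, agrees with $\at x$ above degree $i$, and has entries
$\at x_i^\pm+w_i^-+w_i^+$ in degree $i$. The equations~\eqref{eq:whisk}
show that these tables are cells, that $x^{(0)}=\at x$, and that
\[
 x^{(i)}=l_i\circ_{i-1}x^{(i-1)}\circ_{i-1}r_i
\]
for $i$-cells $l_i$ and $r_i$ with top entries $w_i^+$ and $w_i^-$.
Since $w_{n+1}^-+w_{n+1}^+=q$, the cell $x^{(n)}$ is either the source
or the target of $\at q$; let $z$ be the other. Then $z$ lies in
$\Lambda$. So do $l_i$ and $r_i$ for $i\leqslant n$, and these are
composites of whiskered elements of $T$.

Let $f\colon\Lambda\to Y$ invert $T\cap\Lambda$. By
Theorem~\ref{thm:known}(a), an extension of $f$ to $Q[T^{-1}]$ consists
of an $n$-cell $\xi$ with the boundary prescribed for $x$, together with
an invertible cell between $fz$ and the composite $\Phi(\xi)$ of $\xi$
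with the $fl_i$ and $fr_i$. By completeness, the space of such
extensions is the fibre of $\Phi$ over $fz$. Composition with an
invertible cell is an equivalence on hom-categories. So $\Phi$ is an
equivalence between the relevant spaces of $n$-cells, and the fibre is
contractible. Moreover $\Phi$ reflects invertibility. If all facets
other than $x$ lie in $T$, then $fz$ is invertible, and hence so is
$\xi$.

For (b), Theorem~\ref{thm:known}(a) builds $I\otimes K$ from $0K$ by
attaching the atoms $\at{1b}$ and $\at{eb}$. It builds $cK$ from $o$ by
attaching their images. So the square defining the cone is a pushout in
$\Cat$. If the cells $eb$ are inverted, we may attach the pairs
$(eb,1b)$ in order of dimension along horns, which are admissible by
Lemma~\ref{lem:whisk}(a). By (a), the result is equivalent to $0K$. In
particular $|0K|\simeq|I\otimes K|$, and so $|cK|\simeq1$.

For (c), since $I\otimes(-)$ preserves pushouts, we may assume that
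$P=D_n$. Let $s$ and $t$ be the source and target of $p$. The horn
$(D_n,\{p\},t)$ is admissible, and so is its cylinder. So with $0p$,
$1p$ and $ep$ inverted, $I\otimes D_n$ is obtained from the cylinder on
$s$ by three admissible horns, with missing facets $0t$, $1t$ and $et$.
The collapse onto $I\otimes D_{n-1}$ is a retraction of this inclusion,
and hence an equivalence. The statement for cones follows by collapsing
the end $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simp}]
Let $U$ be the forgetful functor from stratified simplicial sets to
$\M_{\Delta_+}$. It preserves colimits, monomorphisms and joins, and has
a left adjoint $U_!$ and a right adjoint $U_*$. By
Theorem~\ref{thm:known}(c) and induction on cells, $U_!K$ presents $RK$,
naturally in $K$.

Let $\mathcal A$ be the closure of the semi-simplicial complicial horn
and thinness maps under pushouts, transfinite composites and retracts.
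The pushout-join, on either side, of one of these generators with a
generating monomorphism is an isomorphism or a pushout of another
generator, just as in~\cite{Verity}. So $\mathcal A$ is stable under
pushout-joins with monomorphisms.

Let $E=U\Delta^0$, the terminal object. We claim that the inclusion
$*\to E$ of its vertex lies in $\mathcal A$. It is a retract of
$*\to(cE)^\sharp$. The latter map is obtained by first attaching the
edge from $o$ to $*$, and then, for each simplex $z$ of positive
dimension in turn, attaching $cz$ and $z$ by an outer horn and marking
$z$ by a thinness map. This proves the claim.

Now $UU_!\Delta^n$ is the join of $n+1$ copies of $E$, while $\Delta^n$
is the join of $n+1$ copies of $*$. Replace the factors one at a time,
relative to $UU_!\partial\Delta^n$. Each step is a pushout of the
pushout-join of $*\to E$ with monomorphisms. It follows that
\begin{equation}\label{eq:unit}
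 L\sqcup_KUU_!K\longrightarrow UU_!L\quad\text{lies in $\mathcal A$}
\end{equation}
when $K\to L$ is a boundary inclusion. When $K\to L$ marks a simplex,
this map is an isomorphism. So \eqref{eq:unit} holds for every
monomorphism.

In particular, the unit $K\to UU_!K$ lies in $\mathcal A$, and so in $W$.
The counit $U_!UX\to X$ is therefore a weak equivalence when $X$ is in
the image of $U_!$, and by induction on cells it is one for every $X$.
So $U_!$ and $U$ induce inverse equivalences of localisations, which
proves the first statement.

Finally, let $Y$ have the extension property for the horn, thinness and
saturation maps $j$. By~\eqref{eq:unit}, it has the extension property
for each $UU_!j$, so $U_*Y$ is a saturated complicial set. Let $K\to L$
be acyclic. A map $K\to Y$ extends to $UU_!K$, and so gives a map
$U_!K\to U_*Y$. This extends along the trivial cofibration
$U_!K\to U_!L$. Transposing back and restricting to $L$ gives the
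required extension.
\end{proof}

\end{document}
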